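\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\HH{{\mathbb H}}
\renewcommand\O{{\mathcal O}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\var{\operatorname{var}}
\newcommand\Gr{\operatorname{Gr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Surface singularities with no hypersurface cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every log canonical surface singularity is the image of a hypersurface
singularity under a finite map. We show that this fails for very
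general singularities with any given resolution graph of total genus
at least $2$, whatever branching is allowed. This leads to a
characterization of the links of log canonical singularities. We also
show that finite covers cannot reduce the embedding dimension to any
fixed bound.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a negative answer to the
following question. By a \emph{cover} of a normal complex surface
singularity $(X,o)$ we mean a germ of a complex space $(Y,0)$ with a
finite surjective map to $(X,o)$. It is a \emph{hypersurface cover} if
$(Y,0)$ embeds in $(\C^3,0)$.

\begin{question}\label{q:main}
Does every normal surface singularity have a hypersurface cover? If
not, is there an $N$ such that every one has a cover of embedding
dimension at most $N$?
\end{question}

A cover may be branched along any curve, it need not be Galois, and
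$Y$ need not be normal or reduced. Algebraically, we ask whether
$\O_{X,o}$ has a module-finite local extension whose maximal ideal has
few generators.

The known results are positive. The singularities with a smooth cover
are the quotient singularities \cite{brieskorn}. A simple elliptic
singularity is covered by one of degree $1$, which is a hypersurface
\cite{saito}. Neumann and Wahl proved that every cusp is covered by a
hypersurface cusp \cite[Proposition 4.1]{neumann-wahl}, although by an
example of Anderson \cite{anderson} the covering cannot always be
chosen Galois. Passing to index one covers, one concludes that every
log canonical surface singularity has a hypersurface cover. Complete
intersection covers are also known for weighted homogeneous
singularities with rational homology sphere link \cite{neumann83} and
for rational singularities \cite{okuma}, but their embedding dimension
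grows with the number of ends of the resolution graph. We know of no
earlier example of a normal surface singularity shown to have no
hypersurface cover.

The difficulty is that the degree and branch locus of a cover are
unrestricted. Moreover, every smooth projective curve occurs in the
resolution of some isolated hypersurface singularity. Our obstruction
comes from the normal bundles of the exceptional curves.

To state it, let $E$ be a connected projective nodal curve with smooth
components $E_1,\dots,E_r$, and put
$$P(E)=\Pic(E_1)\times\dots\times\Pic(E_r).$$
The dimension of $P(E)$ is the sum of the genera of the $E_i$, which
we call the \emph{total genus}. If $E$ is the exceptional curve of a
good resolution of $(X,o)$, then the normal bundles of the $E_i$
define a point $\nu\in P(E)$.

\begin{theorem}\label{th:main}
For each $E$ there is a countable union $Z\subset P(E)$ of
subvarieties of dimension at most $1$ with the following property. If
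$(X,o)$ has a good resolution with exceptional curve $E$, and $(X,o)$
has a hypersurface cover, then $\nu\in Z$.
\end{theorem}

For an ample line bundle $A$ on a smooth projective curve $C$, write
$X(C,A)$ for the germ of $\Spec\bigoplus_{n\ge0}H^0(C,A^n)$ at its
vertex. As usual, ``very general'' means outside a countable union of
proper subvarieties.

\begin{corollary}\label{cor:main}
Every good resolution graph of total genus at least $2$ is the graph
of a singularity with no hypersurface cover. If $C$ is any curve of
genus at least $2$ and $A$ is a very general line bundle of any given
positive degree, then $X(C,A)$ has no hypersurface cover.
\end{corollary}

For genus $2$ and degree $3$ these cones are triple points of
embedding dimension $4$. Neither number can be lowered, since normal
double points are hypersurfaces. The corollary also yields a converse
to the positive results above.

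\begin{theorem}\label{th:lc}
Let $L$ be the oriented link of a normal surface singularity $(X,o)$.
Then $(X,o)$ is log canonical if and only if every normal surface
singularity whose oriented link is a finite covering space of $L$ has
a hypersurface cover.
\end{theorem}

The second half of Question \ref{q:main} is answered by a different
and much shorter argument. For integers $a_1,\dots,a_n\ge2$, a
Brieskorn complete intersection $V(a_1,\dots,a_n)\subset\C^n$ is the
normal surface singularity defined by $n-2$ general linear
combinations of $x_1^{a_1},\dots,x_n^{a_n}$.

\begin{theorem}\label{th:brieskorn}
If $\sum 1/a_i\le1$, then every cover of $V(a_1,\dots,a_n)$ has
embedding dimension at least $n$.
\end{theorem}

The simplest case of Theorem \ref{th:main} has a familiar explanation.
If $D$ is a smooth plane curve of degree $d$ with hyperplane class
$h$, then restricting the diagonal of $\PP^2$ gives the well-known
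relation $d\,\Delta_*h=h\times h$ between zero-cycles on $D\times D$.
A homogeneous cover of $X(C,A)$ by the cone over $D$ therefore forces
$$\deg(A)\,\Delta_*A-A\times A$$
to be torsion. For $A=K_C$ this is the Faber--Pandharipande cycle
studied by Green and Griffiths \cite{green-griffiths}. The idea of
detecting such cycles by holomorphic $2$-forms on a parameter space is
due to Mumford \cite{mumford}. For an arbitrary hypersurface we
replace the cycle by a differential in the Leray spectral sequence of
a family of links. The plane curve relation is replaced by the
invertibility of the variation operator, together with a positivity
property from the Hodge theory of the Milnor fiber
\cite{steenbrink,scherk-steenbrink}.

In the last section we write down covers of some cones of genus $2$.
They show that the bound $1$ in Theorem \ref{th:main} is sharp, and
that the theorem becomes false if complete intersections in $\C^4$ are
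allowed. We do not decide whether every normal surface singularity has
a complete intersection cover, nor whether every rational one has a
hypersurface cover.

\section{Review of links and Milnor fibers}\label{sec:review}

Cohomology has rational coefficients unless stated otherwise. Let $T$
be the preimage of a small closed ball in a good resolution of
$(X,o)$. Thus $T$ retracts onto $E$, and $L=\partial T$ is the link.
The intersection matrix $(m_{ij})=(E_i\cdot E_j)$ is negative
definite. Since $E$ is connected, all entries $m^{ij}$ of its inverse
are strictly negative. The exact sequence of $(T,L)$ gives
isomorphisms
\begin{equation}\label{eq:link}
H^1(L)\cong H^1(E),\qquad H^2(L)\cong H^3(T,L)\cong H_1(E),
\end{equation}
which are compatible, up to sign, with Poincar\'e duality on $L$.

The first of these is an isomorphism of mixed Hodge structures
\cite{durfee}. The weight zero part $W_0\subset H^1(L)$ is the first
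cohomology of the resolution graph, and
$$\Gr_1H^1(L)=H^1(L)/W_0=\bigoplus_i H^1(E_i).$$
The annihilator $W_0^\perp\subset H^2(L)$ is $\bigoplus_i H_1(E_i)$.
As a subspace of $H^3(T,L)$, it is the sum of the images of the Gysin
maps $H^1(E_i)\to H^3(T,L)$.

A finite map $\phi\colon(Y,0)\to(X,o)$ of normal surface singularities
induces a map $L_Y\to L_X$ of positive degree. Hence
$\phi^*\colon H^1(L_X)\to H^1(L_Y)$ is injective. It is a morphism of
mixed Hodge structures, because $\phi$ lifts to suitable resolutions.
By strictness it is injective on $\Gr_1$ as well. We write
$\phi_*\colon H^2(L_Y)\to H^2(L_X)$ for its transpose.

Now let $Y=\{f=0\}\subset\C^3$ have at most an isolated singularity,
and let $M$ be its Milnor fiber. Then $\partial M=L_Y$ and $H^1(M)=0$
\cite{milnor}. So we have an exact sequence
$$0\longrightarrow H^1(L_Y)\overset{\partial}\longrightarrow
H^2(M,\partial M)\overset{j}\longrightarrow H^2(M).$$
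The geometric monodromy is the identity near $\partial M$, and so
defines the variation operator
$$\var\colon H^2(M)\longrightarrow H^2(M,\partial M).$$
This operator is an isomorphism \cite[Theorem 2.2]{agv}. That is the
special property of hypersurfaces on which our argument rests. For
$a,b\in H^1(L_Y)$ put
$$\tilde a=\var^{-1}(\partial a)\in H^2(M),\qquad
\sigma(a)=\tilde a|_{L_Y},\qquad
S(a,b)=\int_{L_Y}\sigma(a)\cup b.$$

The next lemma is a form of the known polarization of vanishing
cohomology. We derive it by the method of \cite{scherk-steenbrink}.

\begin{lemma}\label{le:polarization}
The form $S$ descends to $\Gr_1H^1(L_Y)$ and is nondegenerate on every
Hodge substructure of $\Gr_1H^1(L_Y)$.
\end{lemma}

\begin{proof}
By a theorem of Scherk \cite{scherk}, we may choose coordinates in
which $f$ is a polynomial with the following properties. The
projective closure $Y_0$ of $\{f=0\}$ is smooth away from $0$. For
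small $t\ne0$ the closure $Y_t$ of $\{f=t\}$ is smooth, and the
restriction $\rho\colon H^2(Y_t)\to H^2(M)$ is surjective. Its
transpose $e\colon H^2(M,\partial M)\to H^2(Y_t)$ is then injective.
We have $\rho e=j$, and the monodromy $\tau$ of $H^2(Y_t)$ satisfies
$$\tau-1=e\circ\var\circ\rho.$$

Give $H^2(Y_t)$ its limit mixed Hodge structure. Let $Q$ be the
intersection form and $N$ the logarithm of the unipotent part of
$\tau$. By Schmid's theorem \cite[Theorem 6.16]{schmid}, we have
$W_3=\ker N^2$, the map $N\colon\Gr_3\to\Gr_1$ is an isomorphism of
type $(-1,-1)$, and $Q(x,Ny)$ induces, up to sign, a polarization of
$\Gr_3$.

The injection $e\partial$ is a morphism of mixed Hodge structures,
since up to sign it is the composite
$$H^1(L_Y)\cong H^2_{\{0\}}(Y_0)\to H^2(Y_0)\to H^2(Y_t),$$
the last map being specialization. It is therefore injective on
$\Gr_1$.

Given $a$, choose $\hat a\in H^2(Y_t)$ with $\rho\hat a=\tilde a$.
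Then $(\tau-1)\hat a=e\partial a$, and $(\tau-1)^2\hat a=0$ because
$j\partial=0$. Thus $N\hat a=e\partial a$ and $\hat a\in W_3$. With
signs independent of $a$ and $b$, we obtain
$$S(a,b)=\pm\int_M\tilde a\cup\partial b=\pm Q(\hat a,e\partial b)
=\pm Q(\hat a,N\hat b).$$
So $\pm S$ is the pull-back of a polarization by the injection
$N^{-1}e\partial\colon\Gr_1H^1(L_Y)\to\Gr_3$, which has type $(1,1)$.
A polarization is nondegenerate on every Hodge substructure.
\end{proof}

\begin{lemma}\label{le:image}
If $\phi\colon(Y,0)\to(X,o)$ is a cover, with $Y$ as above, then the
image of $\phi_*\sigma\phi^*\colon H^1(L_X)\to H^2(L_X)$ is
$W_0^\perp$.
\end{lemma}

\begin{proof}
The pairing of $\phi_*\sigma\phi^*a$ with $b$ is $S(\phi^*a,\phi^*b)$.
Since $\phi^*$ embeds $\Gr_1H^1(L_X)$ as a Hodge substructure, Lemma
\ref{le:polarization} shows that this pairing descends to a
nondegenerate form on $H^1(L_X)/W_0$.
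\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Isolated singularities are algebraizable
\cite[Theorem 3.8]{artin69}. We may therefore take $(X,o)$ to be the
germ at the origin of an affine surface $V\subset\C^m$ that is smooth
elsewhere. Let $q=(q_1,\dots,q_l)$ generate its ideal in
$\C[x_1,\dots,x_m]$. Our first step is to improve the cover.

\begin{lemma}\label{le:isolated}
Suppose $(X,o)$ has a hypersurface cover. Then there are a polynomial
$f$ on $\C^3$, vanishing at $0$ and with at most an isolated critical
point there, an \'etale neighborhood $(U,0)$ of $0$ in $\{f=0\}$, and
a morphism $\phi\colon(U,0)\to(V,o)$ such that $0$ is isolated in
$\phi^{-1}(o)$.
\end{lemma}

\begin{proof}
We use Elkik's version of Newton's lemma \cite[Lemme 1]{elkik}. It
provides an ideal $H\subset\C[x]$, whose zero set on $V$ is the
singular locus, with the following property. Let $R$ be a complete
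Noetherian local $\C$-algebra, let $t_0$ be a non-zero-divisor in its
maximal ideal, and let $a\in R^m$. If
$$t_0^h\in H(a)R,\qquad q(a)\equiv0\pmod{t_0^n},\qquad n>2h,$$
then $q(a')=0$ for some $a'\equiv a\pmod{t_0^{n-h}}$.

Choose linear forms $s,t$ that are a system of parameters on $(X,o)$.
Choose $h\ge1$ with $s^h,t^h\in H+(q)$, and put $n=2h+1$.

Replacing the given cover by a reduced irreducible component of
dimension $2$, we may assume it is $\{f=0\}$ for some
$f\in\O=\O_{\C^3,0}$. The map to $X$ is given by $a\in\O^m$ with
$a(0)=0$ and $q(a)\equiv0\pmod f$. Put $s_0=s(a)$ and $t_0=t(a)$.
Finiteness says that $f,s_0,t_0$ is a system of parameters of $\O$.

Let $f'=f+\lambda t_0^n$ with $\lambda\in\C$. In the completion $R$ of
$\O/(f')$, the element $t_0$ is a non-zero-divisor and
$q(a)\equiv0\pmod{t_0^n}$. Also $t_0^h\in H(a)R+t_0^nR$, whence
$t_0^h\in H(a)R$. So there is a solution $a'=a+t_0^{n-h}w$ of
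$q(a')\equiv0\pmod{f'}$. By Artin's theorem \cite{artin68} we may take
$w$ convergent. Put $s_1=s(a')$ and $t_1=t(a')$. Since $n-h\ge2$, the
function $t_1$ is a unit times $t_0$, and
$$(f',s_1,t_1)=(f,s_0,t_0).$$
Thus $\{f'=0\}$ is again a cover of $X$.

The closure of the critical set of $f/t_0^n$ on $\{t_0\ne0\}$ is an
analytic germ, and $f/t_0^n$ is constant on each of its finitely many
components. For general $\lambda$, therefore,
$$\{f'=df'=0\}\subset\{t_1=0\}.$$
Repeat the construction with $s$ in place of $t$. This gives a cover
with equation $f''=f'+\mu s_1^n$ and
$\{f''=df''=0\}\subset\{s_1=0\}$. Along $\{s_1=0\}$ we have $f''=f'$
and $df''=df'$. Hence
$$\{f''=df''=0\}\subset\{f'=s_1=t_1=0\}=\{0\}.$$

By finite determinacy, $f''$ is a polynomial in suitable coordinates.
By algebraic approximation \cite[Theorem 1.10]{artin69}, the map to
$V$ can be approximated to any order by a morphism on an \'etale
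neighborhood of $0$ in $\{f''=0\}$. A close enough approximation is
still finite at $0$, by Nakayama's lemma.
\end{proof}

Fix a countable algebraically closed field $k\subset\C$ and a model of
$E$ over $k$. Let $Z$ be the union of the subvarieties of $P(E)$ that
are defined over $k$ and have dimension at most $1$. There are
countably many of them. Assume, for a contradiction, that $(X,o)$ has
a hypersurface cover and that $\nu\notin Z$.

We spread the cover out into a family. The surface $V$, its
resolution, the identification of the exceptional curve with $E$, and
the data $f,U,\phi$ of Lemma \ref{le:isolated} are all defined over a
finitely generated $k$-subalgebra $R\subset\C$. They therefore form a
family over the irreducible complex variety $B=\Spec(R\otimes_k\C)$.
Write $\cV\subset\C^m\times B$ for the family of surfaces and $F$ for
the family of polynomials, a function on $\C^3\times B$. After
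replacing $B$ by a dense Zariski open subset, we may assume the
following.
\begin{enumerate}
\item $B$ is smooth. The fibers of $\cV$ are normal and have a
simultaneous good resolution with exceptional divisor $E\times B$.
\item Near the section $0\times B$, the function $F$ has no fiberwise
critical points off that section, and $\phi$ maps no point off that
section to $o\times B$.
\item Both $\cV$ and $\{F=0\}$ satisfy the Whitney conditions along
their sections.
\item For each $i$, the normal bundle $\cN_i$ of $E_i\times B$ is
trivial on $\{p_i\}\times B$, for a chosen point $p_i\in E_i$.
\end{enumerate}
The bundles $\cN_i$ define a morphism $\nu_B\colon B\to P$, where $P$
is the component of $P(E)$ containing $\nu$. The closure of its image
is the smallest subvariety defined over $k$ that contains $\nu$. So
\begin{equation}\label{eq:dim}
\dim\nu_B(B)\ge2.
\end{equation}

Choose a relatively compact open subset $B_0\subset B$ whose inclusion
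is a homotopy equivalence. By (3), for small $\epsilon$ the map
$(x,b)\mapsto(|x|,b)$ is a proper submersion from
$\cV|_{B_0}\cap\{0<|x|\le\epsilon\}$ onto $(0,\epsilon]\times B_0$.
Hence the links form a fiber bundle $\cL_X\to B_0$, and this punctured
tube is isomorphic over $B_0$ to $\cL_X\times(0,\epsilon]$. The
preimage of the whole tube in the resolution is a bundle $\cT\to B_0$
with fiber $T$ and boundary $\cL_X$.

In the same way, using a much smaller radius, the links of the
hypersurfaces form a bundle $\cL_Y\to B_0$. By (2), their Milnor
fibrations form a locally trivial family. In particular $\cL_Y$ is the
boundary of a bundle $\cM\to B_0$ of Milnor fibers, and $\partial$ and
$\var$ are maps of local systems on $B_0$. Finally, $\phi$ followed by
the retraction of the punctured tube gives a map
$\phi\colon\cL_Y\to\cL_X$ over $B_0$.

By \eqref{eq:link}, the local systems with fibers $H^1(L_X)$ and
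$H^2(L_X)$ are constant. So the Leray spectral sequence of
$\cL_X\to B_0$ has a differential
$$d_2\colon H^2(L_X)\longrightarrow H^2(B_0)\otimes H^1(L_X).$$
We examine it first from the cover and then from the resolution.

\begin{lemma}\label{le:vanishing}
The differential $d_2$ vanishes on $W_0^\perp$.
\end{lemma}

\begin{proof}
Let $a\in H^1(L_X)$. Then $\var^{-1}\partial\phi^*a$ is a global
section of the local system with fiber $H^2(M)$. It is killed by $d_2$
in the spectral sequence of $\cM\to B_0$, because $H^1(M)=0$.
Restricting to the boundary, we find that $\sigma\phi^*a$ is killed by
$d_2$ in the spectral sequence of $\cL_Y\to B_0$.

The map $\phi\colon\cL_Y\to\cL_X$ is a proper map of oriented
manifolds of equal dimension, so it has a Gysin morphism
$R\phi_*\Q\to\Q$. This induces a map of Leray spectral sequences over
$B_0$, given on the cohomology of the fibers by $\phi_*$. Hence
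$d_2(\phi_*\sigma\phi^*a)=0$. Now apply Lemma \ref{le:image}.
\end{proof}

Let $\omega_i\in H^2(E_i)$ be the class of a point. By (4), the
K\"unneth decomposition of $c_1(\cN_i)$ is
$$c_1(\cN_i)=m_{ii}\,\omega_i+\kappa_i,\qquad
\kappa_i\in H^1(E_i)\otimes H^1(B_0).$$
Define $u_i\colon H^1(E_i)\to H^1(B_0)$ by
$\alpha\cup\kappa_i=\omega_i\cup u_i(\alpha)$.

\begin{lemma}\label{le:product}
For all $i,j$ and all $\alpha\in H^1(E_i)$ and $\beta\in H^1(E_j)$, we
have $u_i(\alpha)\cup u_j(\beta)=0$ in $H^2(B_0)$.
\end{lemma}

\begin{proof}
Let $\gamma\in W_0^\perp\subset H^2(L_X)\cong H^3(T,L_X)$ be the Gysin
image of $\alpha$. We first show that there is a class
$c\in H^3(\cT,\cL_X)$ that restricts to $\gamma$ on each fiber and
whose image in $H^3(\cT)$ is pulled back from $B_0$.

Let $\mathcal F\to\mathcal G\to\mathcal K\to\mathcal F[1]$ be the
triangle of derived direct images on $B_0$ that computes the
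cohomology of $(\cT,\cL_X)$, of $\cT$, and of $\cL_X$. Both
$\mathcal G$ and $\mathcal K$ have zeroth cohomology sheaf $\Q$. Let
$\mathcal G'$ and $\mathcal K'$ be the cones of $\Q\to\mathcal G$ and
$\Q\to\mathcal K$. There is then a triangle
$$\mathcal F\to\mathcal G'\to\mathcal K'\to\mathcal F[1].$$
The cohomology sheaves of $\mathcal K'$ lie in degrees at least $1$.
So the only obstruction to lifting $\gamma$ to
$\HH^2(B_0,\mathcal K')$ is $d_2\gamma$, which vanishes by Lemma
\ref{le:vanishing}. Let $c$ be the image of such a lift in
$\HH^3(B_0,\mathcal F)$. It maps to zero in $\HH^3(B_0,\mathcal G')$,
and so has the required properties.

Let $\iota_l\colon E_l\times B_0\to\cT$ be the inclusion. The class
$c-\iota_{i*}\alpha$ vanishes on the fibers. The cohomology of
$(T,L_X)$ begins in degree $2$, where the Thom classes of the $E_l$
form a basis. The Leray spectral sequence of the pair thus gives
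$$c=\sum_l\iota_{l*}(\alpha_l+\theta_l),\qquad \theta_l\in H^1(B_0),$$
where $\alpha_i=\alpha$ and $\alpha_l=0$ for $l\ne i$.

Restrict $c$ to $E_j\times B_0$. For $l\ne j$, the divisor
$E_l\times B_0$ meets it transversally in $m_{lj}$ constant sections,
on which $\alpha_l$ vanishes. So the restriction is
\begin{align*}
\iota_j^*c&=(\alpha_j+\theta_j)\cup(m_{jj}\omega_j+\kappa_j)
+\sum_{l\ne j}m_{lj}\,\omega_j\cup\theta_l\\
&=\omega_j\cup\Bigl(u_j(\alpha_j)+\sum_l m_{lj}\theta_l\Bigr)
+\theta_j\cup\kappa_j.
\end{align*}
The two terms lie in $H^2(E_j)\otimes H^1(B_0)$ and
$H^1(E_j)\otimes H^2(B_0)$ respectively. Their sum is pulled back from
$B_0$, so both vanish. The vanishing of the first term for every $j$
gives
$$\theta_j=-m^{ij}\,u_i(\alpha).$$
Multiplying the second by $\beta$ gives $\theta_j\cup u_j(\beta)=0$.
Since $m^{ij}\ne0$, the lemma follows.
\end{proof}

The bundle $\cN_i$ is the pull-back of the Poincar\'e bundle on
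$E_i\times\Pic^{m_{ii}}(E_i)$, normalized at $p_i$. The mixed
K\"unneth component of the Chern class of the Poincar\'e bundle is a
nondegenerate tensor. Hence the classes $u_i(\alpha)$ span
$\nu_B^*H^1(P)$. As $P$ is a complex torus, $H^2(P)$ is spanned by
products of classes of degree $1$. Lemma \ref{le:product} therefore
says that
$$\nu_B^*\colon H^2(P)\longrightarrow H^2(B)=H^2(B_0)$$
is zero.

On the other hand, by \eqref{eq:dim} the differential of $\nu_B$ has
rank at least $2$ somewhere. So some translation invariant holomorphic
$2$-form $\eta$ on $P$ has $\nu_B^*\eta\ne0$. This form extends
holomorphically to a smooth compactification of $B$, with normal
crossing boundary, on which $\nu_B$ is a morphism. Global logarithmic
$2$-forms on such a compactification inject into $H^2(B;\C)$
\cite[3.2.13--3.2.14]{deligne}. Thus $\nu_B^*$ is not zero on $H^2$.
This contradiction proves Theorem \ref{th:main}.\qed

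\begin{proof}[Proof of Corollary \ref{cor:main}]
Given the graph, choose a nodal curve $E$ with the prescribed genera
and incidences, and line bundles on the $E_i$ of the prescribed
degrees. The total genus is at least $2$, so we can choose the bundles
to give a point outside $Z$. Glue small neighborhoods of their zero
sections by exchanging base and fiber coordinates at each node. This
gives a complex surface containing $E$ with the chosen normal bundles.
By Grauert's criterion \cite{grauert}, $E$ contracts to a normal
singularity, and Theorem \ref{th:main} applies to it.

The cone $X(C,A)$ has a good resolution with $E=C$ and $\nu=A^{-1}$,
which gives the second statement.
\end{proof}

If $C$ has genus $2$ and $A$ is general of degree $3$, then $|A|$ is a
pencil without base points. The section ring of $A$ is free over the
polynomial ring on $H^0(C,A)$, with a basis in degrees $0,2,2$. So
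$X(C,A)$ has multiplicity $3$ and embedding dimension $4$, as stated
in the Introduction.

\section{Log canonical links, covers of higher embedding dimension}

We now prove the two remaining theorems.

\begin{proof}[Proof of Theorem \ref{th:lc}]
Every connected finite covering space $L'$ of $L$ is the link of a
normal singularity $(X',o)$ that covers $(X,o)$ and is unbranched away
from $o$.

Suppose $X$ is log canonical. Then so is $X'$
\cite[Proposition 5.20]{kollar-mori}. The oriented link determines the
minimal good resolution graph \cite{neumann81}, and this graph decides
whether a surface singularity is log canonical
\cite[\S4.1]{kollar-mori}. So every singularity with link $L'$ is log
canonical. Its index one cover is smooth, a rational double point, a
simple elliptic singularity, or a cusp. The first two are
hypersurfaces. A simple elliptic singularity is a cone $X(C,A)$ of
genus $1$. It is covered by $X(C,A_1)$, where $A_1$ is a root of $A$
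of degree $1$, and this is a hypersurface \cite{saito}. A cusp has a
hypersurface cover by \cite[Proposition 4.1]{neumann-wahl}.

Suppose $X$ is not log canonical. Then $L$ is not a spherical, Nil or
Sol manifold (see \cite{wahl}). It is thus either a Seifert manifold
over a hyperbolic orbifold or a non-geometric graph manifold. In the
first case $L$ is finitely covered by a circle bundle $L'$ over a
surface of genus at least $2$. In the second it has a finite covering
$L'$ whose Seifert pieces are products of a circle with surfaces of
genus at least $2$ \cite[Lemma 2.1]{kapovich-leeb}.

The Seifert pieces of a singularity link correspond to the vertices of
positive genus or valence at least $3$ in its minimal good resolution
graph, and the base of a piece has the genus of its vertex
\cite{neumann81}. So the graph of $X'$ has total genus at least $2$.
By Corollary \ref{cor:main}, some singularity with this graph, and
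hence with link $L'$, has no hypersurface cover.
\end{proof}

Theorem \ref{th:brieskorn} is a special case of the following
application of the Brian\c con--Skoda theorem. Unlike Theorem
\ref{th:main}, it applies only when the equations have rather high
order, but it needs no genericity.

\begin{proposition}\label{prop:bs}
Let $(X,o)\subset(\C^n,0)$ be a normal surface singularity whose ideal
is contained in $\mathfrak b=(x_1^{a_1},\dots,x_n^{a_n})$. Then every
cover of $(X,o)$ has embedding dimension greater than $n-\sum1/a_i$.
\end{proposition}

\begin{proof}
Suppose $(Y,0)\subset(\C^N,0)$ is a cover with $N\le n-\sum1/a_i$. We
may assume $Y$ is reduced and irreducible. Since $X$ is normal, the
field trace divided by the degree is an $\O_X$-linear retraction
$\O_Y\to\O_X$. Therefore $\mathfrak b\O_Y\cap\O_X=\mathfrak b\O_X$.

Extend the functions $x_i$ on $Y$ to functions $\xi_i$ on $(\C^N,0)$.
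Put $g=\prod\xi_i^{a_i-1}$ and $\delta=\max_i|\xi_i^{a_i}|$. Near the
origin we have
$$|g|\le\delta^{\sum(1-1/a_i)}\le\delta^N.$$
The Brian\c con--Skoda theorem \cite{briancon-skoda} says that for an
ideal $\mathfrak a\subset\O_{\C^N,0}$, the integral closure of
$\mathfrak a^N$ lies in $\mathfrak a$. It gives
$g\in(\xi_1^{a_1},\dots,\xi_n^{a_n})$. So the monomial
$\prod x_i^{a_i-1}$ lies in $\mathfrak b\O_Y$, and hence in
$\mathfrak b\O_X$. But
$\O_X/\mathfrak b\O_X=\O_{\C^n,0}/\mathfrak b$, and the monomial is
nonzero in this ring.
\end{proof}

For example, $V(3,4,5,7)$ has no hypersurface cover, although its link
is an integral homology sphere. Thus Question \ref{q:main} has a
negative answer in total genus $0$ as well.

\section{Explicit covers in genus two}

Let $C$ be any curve of genus $2$, with canonical class $K$. We write
line bundles additively.

\begin{proposition}\label{prop:explicit}
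\leavevmode
\begin{enumerate}
\item If $p\in C$ is not a Weierstrass point, then $X(C,2K+p)$ has a
hypersurface cover of degree $2$.
\item If $G$ is a line bundle of degree $3$ without base points, then
$X(C,3K+2G)$ is covered by an isolated complete intersection
singularity in $\C^4$, defined by a quadric and a sextic.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first part, write $C$ as $w^2=F_6(x,z)$, where $x,z$ is a
basis of $H^0(K)$ and $w\in H^0(3K)$. We can arrange that $p$ is the
point $(x,z,w)=(1,0,-1)$. Then $F_6=x^6-4zF_5$ for a quintic form
$F_5$. The section $y=(w-x^3)/2z$ of $2K$ has a simple pole at $p$ and
no other pole, and it satisfies the irreducible equation
$$zy^2+x^3y+F_5(x,z)=0.$$
So the graded ring of this hypersurface, with $x,y,z$ of weights
$1,2,1$, embeds in
$$\bigoplus_{n\ge0}H^0\bigl(C,nK+\lfloor n/2\rfloor p\bigr).$$
Both rings have dimension $1$ and $2$ in degrees $0$ and $1$, and
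dimension $2n+\lfloor n/2\rfloor-1$ in each degree $n\ge2$. They are
therefore equal. The subring of even degrees is the section ring of
$2K+p$.

For the second part, the pencils $|K|$ and $|G|$ have coprime degrees,
so they map $C$ birationally onto a curve
$$\Phi(s,t;u,v)=0$$
of bidegree $(3,2)$ in $\PP^1\times\PP^1$. This curve has arithmetic
genus $2$, so the map is an embedding. Choose coordinates so that $C$
is transverse to the four lines $stuv=0$ and misses their points of
intersection. Then
$$C'=\{\Phi(s^2,t^2;u^3,v^3)=0\}$$
is a smooth abelian cover of $C$. It has bidegree $(6,6)$, so under
the Segre embedding it is the intersection of a quadric and a sextic
in $\PP^3$. The bundle $3K+2G$ pulls back to $\O_{C'}(6)$. Hence the
affine cone over $C'$ covers $X(C,3K+2G)$.
\end{proof}

The first part shows that the set $Z$ in Theorem \ref{th:main} must in
general contain curves. In the second part, the bundles $3K+2G$ fill a
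dense open subset of the surface $\Pic^{12}(C)$. Thus a very general
cone of degree $12$ over $C$ has a complete intersection cover of
embedding dimension $4$, and no cover of smaller embedding dimension.

\end{document}
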